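\documentclass{article}
\usepackage[left=3cm, top=2cm, right=3cm, bottom=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{float,indentfirst}
\usepackage{tikz}
\usetikzlibrary{decorations.markings}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\arabic*)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\acts}{\curvearrowright}

\begin{document}
\begin{center}
{\LARGE\bf A ten-square cubulation with no factor system}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Shepherd used anti-tori to construct a cubulated group whose cube complex has no factor system, and another whose action on the contact graph is not acylindrical. We give short, self-contained proofs of both results from one explicit complex with ten squares. The use of anti-tori is replaced by the identity $(S\pm1)^m=S^m\pm1$, valid modulo $3$ when $m$ is a power of $3$.
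\end{abstract}

\section{Introduction}

By a \emph{cubulated group} $G\acts X$ we mean a proper cocompact action of a group $G$ on a CAT(0) cube complex $X$. Behrstock--Hagen--Sisto \cite{BHS17} showed that many cubulated groups, including the virtually special ones, are hierarchically hyperbolic. Their tool is a family of subcomplexes of $X$ called a factor system, and further criteria for one to exist were found by Hagen--Susse \cite{HS20}.

\begin{defn}\label{defn:factor}
Let $X$ be a CAT(0) cube complex. The two sides $H\times\{\pm1\}$ of the carrier $H\times[-1,1]$ of a hyperplane $H$ are convex subcomplexes, called \emph{combinatorial hyperplanes}. Write $\fg_K$ for the closest point projection onto a convex subcomplex $K$. A \emph{factor system} is a family $\fF$ of subcomplexes such that:
\begin{enumerate}
\item $X$ belongs to $\fF$.
\item The members of $\fF$ are nonempty and convex.
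\item\label{item:count} The number of members containing a vertex is bounded independently of the vertex.
\item\label{item:hyp} $\fF$ contains all nontrivial convex subcomplexes that are parallel to combinatorial hyperplanes.
\item\label{item:proj} For some $\xi\geq0$, if $F,F'\in\fF$ and $\fg_F(F')$ has diameter at least $\xi$, then $\fg_F(F')\in\fF$.
\end{enumerate}
\end{defn}

The main purpose of this paper is to give a simple proof of the following theorem, with which Shepherd answered \cite[Question 8.13]{BHS17}.

\begin{thm}[{\cite[Theorem 1.2]{She25}}]\label{thm:nofactor}
There exists a cubulated group $G\acts X$ where $X$ admits no factor system.
\end{thm}

Shepherd's proof starts from a lattice in a product of trees that contains an anti-torus, that is, a non-periodic flat spanned by two periodic lines. The existence of such lattices is a separate theorem, for which he refers to \cite{Wise07,JW09,Rat05}. Two pigeonhole arguments then produce periodic lines whose projections to each other are long but finite, and these lines are turned into combinatorial hyperplanes by gluing strips to them. We keep this last step. The existence theorem and both pigeonhole arguments are replaced by a single formula, which gives the projections exactly.

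The \emph{contact graph} $\cC X$ of \cite{Hag14} has a vertex for each hyperplane of $X$, two hyperplanes being adjacent when no third one separates them. An action of $G$ on a metric space is \emph{acylindrical} if for each $\epsilon>0$ there are $R,N>0$ such that, for any two points at distance at least $R$, at most $N$ elements of $G$ move both points by less than $\epsilon$. In the presence of a factor system the action on $\cC X$ is acylindrical \cite[Theorem D]{BHS17}. Our example also proves Shepherd's stronger theorem.

\begin{thm}[{\cite[Theorem 1.3]{She25}}]\label{thm:notacyl}
There exists a cubulated group $G\acts X$ where $G$ does not act acylindrically on $\cC X$.
\end{thm}

In outline, we take nine squares with sides labeled by elements of $\F_3$, arranged so that a row of squares reads $(S-1)u$ along the bottom and $(S+1)u$ along the top, where $u$ is an arbitrary sequence and $S$ is the shift. If $m$ is a power of $3$, then a stack of $m$ rows can read zero along the bottom and any prescribed $m$-periodic sequence along the top. A tenth square makes the lines that read zero into combinatorial hyperplanes. Section \ref{sec:nofactor} carries this out and proves Theorem \ref{thm:nofactor}. In Section \ref{sec:nonacyl} we deduce Theorem \ref{thm:notacyl} by an explicit version of the staircase argument of \cite[Section 3]{She25}. Only standard facts about cube complexes are assumed.

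The nine squares are not new. Under the correspondence of Glasner--Mozes \cite{GM05}, they form the lamplighter automaton that Skipper--Steinberg \cite{SS20} associate to the series $(1+z)/(1-z)$ over $\F_3$, a close relative of the automaton of Bondarenko--D'Angeli--Rodaro \cite{BDR16}. Caprace--Vast \cite{CV26} found self-similar anti-tori in a family of complexes that includes this one. Using the Frobenius identity to relate distant entries of a linear tiling is an idea familiar from Ledrappier's example \cite{Led78}.

\section{Explicit example with no factor system}\label{sec:nofactor}

Let $Z$ be the square complex with one vertex, three oriented \emph{horizontal} loops $h_x$ ($x\in\F_3$), four oriented \emph{vertical} loops $v_x$ ($x\in\F_3$) and $t$, and the ten squares in Figure \ref{fig:squares}. Thus for each $x,y\in\F_3$ there is a square $Q(x,y)$ with left side $v_x$, right side $v_y$, bottom $h_{y-x}$ and top $h_{y+x}$. The tenth square is a torus on the loops $t$ and $a:=h_0$.

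\begin{figure}[H]
\centering
\begin{tikzpicture}[thick,scale=1.8,
 ar/.style={postaction={decorate},
 decoration={markings,mark=at position .55 with {\arrow{>}}}}]
\draw[ar] (0,0)--(1,0); \draw[ar] (0,1)--(1,1);
\draw[ar] (0,0)--(0,1); \draw[ar] (1,0)--(1,1);
\node at (.5,-.18) {$h_{y-x}$}; \node at (.5,1.18) {$h_{y+x}$};
\node at (-.2,.5) {$v_x$}; \node at (1.2,.5) {$v_y$};
\node at (.5,.5) {$Q(x,y)$};
\draw[ar] (2.5,0)--(3.5,0); \draw[ar] (2.5,1)--(3.5,1);
\draw[ar] (2.5,0)--(2.5,1); \draw[ar] (3.5,0)--(3.5,1);
\node at (3,-.18) {$a=h_0$}; \node at (3,1.18) {$a=h_0$};
\node at (2.35,.5) {$t$}; \node at (3.65,.5) {$t$};
\end{tikzpicture}
\caption{The squares of $Z$.}\label{fig:squares}
\end{figure}

The link of the vertex is bipartite, since each corner joins a horizontal edge to a vertical one. A double edge in the link would come from two different squares with the same two labels at the same corner. This cannot happen, because either of $x,y$ together with either of $y\pm x$ determines $(x,y)$, and $t$ lies in only one square. So $Z$ is non-positively curved, and $G:=\pi_1Z$ acts freely and cocompactly on the universal cover $X$, a CAT(0) square complex. We identify the 1-skeleton of $X$ with the Cayley graph of $G$.

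Let $e_i$ be the $a$-edge from $a^i$ to $a^{i+1}$, let $V_i$ be its dual hyperplane, and put $F=\bigcup_{i\in\Z}e_i$. Let $H$ be the hyperplane dual to the $t$-edge from $t^{-1}$ to $1_G$. The carrier of $H$ is a strip of copies of the tenth square, with sides $t^{-1}F$ and $F$. Hence the line $F$ and all its translates are combinatorial hyperplanes.

We need two standard facts about convex subcomplexes $K,K'$ of a CAT(0) cube complex.
\begin{enumerate}[label=(\alph*)]
\item\label{fact:edge} If an edge meets $K$ but does not lie in $K$, then its dual hyperplane does not cross $K$. (Its outer endpoint is separated from $K$ by some hyperplane, which can only be the dual one.)
\item\label{fact:gate} The projection $\fg_K(K')$ is a connected subcomplex of $K$, and a hyperplane crosses it if and only if it crosses both $K$ and $K'$ \cite[Lemma 1.5]{HS20}.
\end{enumerate}

\begin{lem}\label{lem:band}
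Let $m\geq3$ be a power of $3$. Then there is a product $w\in G$ of the letters $v_x$ such that
$$\fg_F(wF)=e_0\cup\dots\cup e_{m-2}\qquad\text{and}\qquad wV_i=V_i\quad\text{for }0\leq i\leq m-2.$$
\end{lem}

\begin{proof}
Let $S$ be the shift $(Su)(i)=u(i+1)$ on sequences $u:\Z\to\F_3$. For any such $u$, the squares $Q(u(i),u(i+1))$ fit side by side to form a bi-infinite row. The subscripts along its bottom read $(S-1)u$, and those along its top read $(S+1)u$.

Define $p(i)=1$ if $i\equiv-1\pmod m$ and $p(i)=0$ otherwise, and consider the rows given by
$$u_j=(S+1)^j(S-1)^{m-1-j}p,\qquad 0\leq j\leq m-1.$$
As $(S+1)u_j=(S-1)u_{j+1}$, each row fits under the next. Stacking them defines a combinatorial map from the band $\mathbb{R}\times[0,m]$ to $Z$ (see Figure \ref{fig:band}). Since $m$ is a power of $3$ and $S^mp=p$, the bottom and top of the band read
$$(S-1)^mp=(S^m-1)p=0\qquad\text{and}\qquad(S+1)^mp=(S^m+1)p=2p.$$

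Lift the band to $X$, sending $(0,0)$ to $1_G$, and let $w$ be the image of $(0,m)$. This element is spelled by the labels on $\{0\}\times[0,m]$. The bottom of the band maps to $F$, so the image $e_i'$ of the top edge $[i,i+1]\times\{m\}$ is dual to $V_i$. The edges $e'_0,\dots,e'_{m-2}$ are labeled $a$ and form a path starting at $w$. So for $0\leq i\leq m-2$ we have $e_i'=we_i$, and therefore $V_i=wV_i$ crosses $wF$. The edges $e'_{-1}$ and $e'_{m-1}$ meet $wF$ but are labeled $h_2$, so by \ref{fact:edge} neither $V_{-1}$ nor $V_{m-1}$ crosses $wF$. By \ref{fact:gate}, $\fg_F(wF)$ is a subpath of $F$ that contains $e_0,\dots,e_{m-2}$ and omits $e_{-1}$ and $e_{m-1}$.
\end{proof}

\begin{figure}[H]
\centering
\begin{tikzpicture}[scale=1.25,lab/.style={fill=white,inner sep=1.5pt,font=\small}]
\foreach \y in {1,2,3} \draw (-1.4,\y)--(3.4,\y);
\foreach \x in {-1,0,1,2,3} \draw (\x,0)--(\x,3);
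\draw[blue,ultra thick] (-1.6,0)--(3.6,0) node[right]{$F$};
\draw[blue,ultra thick] (-1.6,3.9)--(0,3)--(2,3)--(3.6,3.9) node[right]{$wF$};
\foreach \y/\A/\B/\C/\D in {0/0/0/0/0,1/2/2/2/2,2/0/1/2/0,3/2/0/0/2}
 {\node[lab] at (-.5,\y) {$\A$}; \node[lab] at (.5,\y) {$\B$};
  \node[lab] at (1.5,\y) {$\C$}; \node[lab] at (2.5,\y) {$\D$};}
\foreach \y/\A/\B/\C/\D/\E in {0.5/1/1/1/1/1,1.5/2/1/0/2/1,2.5/1/1/2/1/1}
 {\node[lab] at (-1,\y) {$\A$}; \node[lab] at (0,\y) {$\B$};
  \node[lab] at (1,\y) {$\C$}; \node[lab] at (2,\y) {$\D$};
  \node[lab] at (3,\y) {$\E$};}
\fill (0,0) circle (2pt); \fill (0,3) circle (2pt);
\node at (0,-.3) {$1_G$}; \node at (.1,3.27) {$w$};
\end{tikzpicture}
\caption{The band for $m=3$, with each edge marked by the subscript of its label.}\label{fig:band}
\end{figure}

\begin{thm}\label{thm:X}
No family of subcomplexes of $X$ is a factor system.
\end{thm}

\begin{proof}
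A factor system would contain every translate of $F$, by Definition \ref{defn:factor}\ref{item:hyp}. By Lemma \ref{lem:band} and Definition \ref{defn:factor}\ref{item:proj}, it would then contain the path $e_0\cup\dots\cup e_{m-2}$ for every large power $m$ of $3$. These infinitely many paths all contain the vertex $1_G$, contrary to Definition \ref{defn:factor}\ref{item:count}.
\end{proof}

This completes the proof of Theorem \ref{thm:nofactor}.

\begin{remk}
The tenth square was used only to make $F$ a combinatorial hyperplane. The proof therefore works equally well if the torus is replaced by an annulus, glued to $a$ along one boundary circle. The group is then the fundamental group of the nine squares $Q(x,y)$, whose link is the complete bipartite graph $K_{6,6}$. So, as in \cite[Section 2]{She25}, the group in Theorem \ref{thm:nofactor} can be taken to be a lattice in a product of two trees.
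\end{remk}

\section{Non-acylindrical action on the contact graph}\label{sec:nonacyl}

We keep the cubulated group $G\acts X$ and the notation of Section \ref{sec:nofactor}. Theorem \ref{thm:notacyl} follows from the next result.

\begin{thm}\label{thm:contact}
The group $G$ does not act acylindrically on $\cC X$.
\end{thm}

\begin{proof}
Let $R,N>0$. Choose a power $m$ of $3$ with $m>\max\{N,1\}$, take $w$ from Lemma \ref{lem:band}, and put
$$g=wta,\qquad H_j=g^jH\quad(j\in\Z).$$

First we show that $H_j$ separates $H_i$ from $H_k$ whenever $i<j<k$. The exponent sum of $t$ is a homomorphism $\tau:G\to\Z$ with $\tau(g)=1$. Each edge dual to $H_j$ is a $t$-edge along which $\tau$ goes from $j-1$ to $j$, so the $H_j$ are distinct. They are disjoint because no square has two adjacent sides labeled $t$. Consider the bi-infinite path through the vertices $g^j$ that repeats the word $wta$. Its only $t$-edges run from $g^jw$ to $g^jwt$, and are dual to $g^jwtH=H_{j+1}$ since $aH=H$. This path crosses each $H_j$ exactly once, in order, which proves the assertion.

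Next we find the hyperplanes that cross several $H_j$. Those crossing $H_0$ are exactly the $V_i$. We have $aV_{i-1}=V_i$, and $tV_i=V_i$ because $e_i$ and $te_i$ are opposite sides of a square. Thus $gV_{i-1}=wV_i$ for all $i$, so $H_1$ and $wF$ are crossed by the same hyperplanes. By Lemma \ref{lem:band} and \ref{fact:gate}, $V_i$ crosses $H_1$ if and only if $0\leq i\leq m-2$, and in that case $g^{-1}V_i=V_{i-1}$. Hence $V_i$ crosses $H_1,\dots,H_{j+1}$ if and only if $0\leq i\leq m-2$ and $V_{i-1}$ crosses $H_1,\dots,H_j$. By induction on $j\geq1$,
\begin{equation}\label{eq:stairs}
V_i\text{ crosses all of }H_0,\dots,H_j\quad\Longleftrightarrow\quad j-1\leq i\leq m-2.
\end{equation}

Taking $j=m$ in \eqref{eq:stairs} and translating by powers of $g$, we see that no hyperplane crosses $m+1$ consecutive $H_j$. By the separation property, each hyperplane therefore intersects at most $m$ of the $H_j$. Now take a path of length $d$ in $\cC X$ from $H_0$ to $H_n$, where $n\geq1$. Each of $H_0,\dots,H_n$ intersects one of the $d+1$ hyperplanes on this path, as otherwise it would separate two consecutive ones. So $n+1\leq m(d+1)$, and we can fix $n$ with $d_{\cC X}(H_0,H_n)\geq R$.

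Taking $j=m-1$ in \eqref{eq:stairs}, we see that $V_{m-2}$ crosses $H_0,\dots,H_{m-1}$. So the $m>N$ distinct elements $1_G,g,\dots,g^{m-1}$ each move $H_0$ a distance at most $2$ in $\cC X$. They commute with $g^n$, so the same holds for $H_n$. As $R$ and $N$ were arbitrary, acylindricity fails for $\epsilon=3$.
\end{proof}

\begin{remk}
The disjoint hyperplanes $H_0,H_1$ are simultaneously crossed by exactly the $m-1$ hyperplanes $V_0,\dots,V_{m-2}$. These include no facing triple, since they all cross the geodesic $F$. So $H_0,H_1$ are $(m-1)$-well-separated but not $(m-2)$-well-separated. This recovers, with explicit constants, Shepherd's answer \cite[Section 2]{She25} to the first part of \cite[Question 6.69]{Gen19}.
\end{remk}

\begin{thebibliography}{BDR16}

\bibitem[BDR16]{BDR16}
I.~Bondarenko, D.~D'Angeli and E.~Rodaro.
The lamplighter group $\Z_3\wr\Z$ generated by a bireversible automaton.
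\emph{Comm. Algebra}, 44:5257--5268, 2016.

\bibitem[BHS17]{BHS17}
J.~Behrstock, M.~F. Hagen and A.~Sisto.
Hierarchically hyperbolic spaces, I: Curve complexes for cubical groups.
\emph{Geom. Topol.}, 21:1731--1804, 2017.

\bibitem[CV26]{CV26}
P.-E. Caprace and J.~Vast.
Fractal anti-tori.
arXiv:2606.03616, 2026.

\bibitem[Gen19]{Gen19}
A.~Genevois.
Hyperbolicities in CAT(0) cube complexes.
\emph{Enseign. Math.}, 65:33--100, 2019.

\bibitem[GM05]{GM05}
Y.~Glasner and S.~Mozes.
Automata and square complexes.
\emph{Geom. Dedicata}, 111:43--64, 2005.

\bibitem[Hag14]{Hag14}
M.~F. Hagen.
Weak hyperbolicity of cube complexes and quasi-arboreal groups.
\emph{J. Topol.}, 7:385--418, 2014.

\bibitem[HS20]{HS20}
M.~F. Hagen and T.~Susse.
On hierarchical hyperbolicity of cubical groups.
\emph{Israel J. Math.}, 236:45--89, 2020. arXiv:1609.01313.

\bibitem[JW09]{JW09}
D.~Janzen and D.~T. Wise.
A smallest irreducible lattice in the product of trees.
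\emph{Algebr. Geom. Topol.}, 9:2191--2201, 2009.

\bibitem[Led78]{Led78}
F.~Ledrappier.
Un champ markovien peut \^etre d'entropie nulle et m\'elangeant.
\emph{C. R. Acad. Sci. Paris S\'er. A-B}, 287:A561--A563, 1978.

\bibitem[Rat05]{Rat05}
D.~Rattaggi.
Anti-tori in square complex groups.
\emph{Geom. Dedicata}, 114:189--207, 2005.

\bibitem[She25]{She25}
S.~Shepherd.
A cubulation with no factor system.
\emph{Algebr. Geom. Topol.}, 25:255--266, 2025. arXiv:2208.10421.

\bibitem[SS20]{SS20}
R.~Skipper and B.~Steinberg.
Lamplighter groups, bireversible automata and rational series over finite rings.
\emph{Groups Geom. Dyn.}, 14:567--589, 2020.

\bibitem[Wis07]{Wise07}
D.~T. Wise.
Complete square complexes.
\emph{Comment. Math. Helv.}, 82:683--724, 2007.

\end{thebibliography}

\end{document}
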